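# A short proof of the packing inequality for Hamiltonian unlinked sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cant proved that Hamiltonian unlinked compact subsets $K_1,K_2$ of the ball $B(a)$ satisfy $c(K_1)+c(K_2)\le a$, where $c$ is the spectral capacity. His proof quotes two substantial theorems: the max formula for spectral invariants and the computation of the spectral diameter of the ball. We give a proof that quotes neither. It consists of two deformations by radial bump functions and uses only the basic properties of Viterbo's minimax. The sharp constant comes from the parallelogram law.

## 1. Introduction

Let $G$ be the group of time-one maps of compactly supported Hamiltonian isotopies of $\mathbb C^n=\mathbb R^{2n}$, and let $B(a)=\{\pi|z|^2\le a\}$. Two disjoint compact sets are *Hamiltonian unlinked* if some $\psi\in G$ maps them to opposite sides of a hyperplane.

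Write $c(\varphi)$ for the spectral invariant of $\varphi\in G$, recalled in §2. For an open set $U$, the *spectral capacity* $c(U)$ is the supremum of $c(\varphi)$ over time-one maps of Hamiltonians compactly supported in $U$. For a compact set $K$, put $c(K)=\inf\{c(U):U\supset K\text{ open}\}$.

**Theorem** (Cant [C, Theorem 1]). *If $K_1,K_2\subset B(a)$ are disjoint, compact and Hamiltonian unlinked, then*
$$c(K_1)+c(K_2)\le a .$$

The capacity can be defined by generating functions or by Floer homology. Cant uses the second definition and records that the two agree [C, §1.1]; see [V2, Theorem 2.1 and Lemma 3.2] and [He]. We use the first definition. Apart from this standard identification, Floer theory plays no role here.

### Previous work

For two embedded balls, the inequality is Gromov's two-ball theorem [Gr]. The only proof of the general statement known to me is Cant's. It is a short deduction from the conjugation invariance of $c$ and two results that carry the difficulty.

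1. **The max formula:** $c(\varphi_1\varphi_2)=\max\{c(\varphi_1),c(\varphi_2)\}$ for isotopies supported on opposite sides of a hyperplane. This is due to Humilière, Le Roux and Seyfaddini [HLS]. Ganor and Tanny [GT] gave another approach, based on barricades for Floer trajectories.
2. **The spectral diameter of the ball:** $c(\varphi)+c(\varphi^{-1})\le a$ for isotopies supported in $B(a)$. This is due to Alizadeh, Atallah and Cant [AAC]. They use Floer homology for systems without compact support and analyse the effect of a circle action on its action filtration. The classical displacement argument gives only $2a$.

### What is new

The contribution is a simpler proof, in which both inputs are replaced by short direct arguments.

* Only the inequality "$\ge$" of the max formula is needed. Lemma 1 derives it in a few lines from $c\ge0$. It applies directly to unlinked supports, so conjugation invariance is not needed either.
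* Lemma 2 proves the one-sided estimate $c(\varphi)\le a/2+\sigma$, where $\sigma$ is the minimax of a generating function over the centre of the ball. Since $\sigma$ changes sign when $\varphi$ is inverted, the bound of [AAC] follows by addition. To my knowledge, this estimate and this finite-dimensional proof of the sharp bound are new.

Several ideas are borrowed. The last step, which considers $\varphi_1\varphi_2^{-1}$, is Cant's; for two balls it appears in [AAC]. Following a minimax value along a deformation with controlled spectrum goes back at least to [V1], and radial Hamiltonians are used in this way in [Se] and [HLS]. The fibrewise minimax is the graph selector of Sikorav and Chaperon [Ch].

## 2. The definition of $c$ and its basic properties

Everything in this section is standard; see [V1], or the accounts in [Sa, §2] and [B, §2.1]. Homology is taken over a field, for instance $\mathbb Z/2$.

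### Minimax

Let $M=\mathbb C^n\cup\{\infty\}=S^{2n}$. Consider smooth functions $F(q,\xi)$ on $E=M\times\mathbb R^N$ that have the form $Q(\xi)+f(q)$ for large $|\xi|$, where $Q$ is a nondegenerate quadratic form. For large $C$,
$$H_*(E,\{F\le -C\})\cong H_{*-\operatorname{ind}Q}(M).$$
Let $\ell(F)$ be the infimum of the levels $b$ such that the class corresponding to $[M]$ has a representative in $\{F\le b\}$.

For $q\in M$, regard $F(q,\cdot)$ as a function on $E$ that is independent of the base variable, and put $\ell_q(F)=\ell(F(q,\cdot))$. We use three facts.

* **(M1)** $\ell(F)$ is a critical value of $F$. In particular, $\ell_q(F)$ is a critical value of $F(q,\cdot)$.
* **(M2)** $\ell(F)-\ell(F')\le\sup(F-F')$ if $F$ and $F'$ have the same $Q$.
* **(M3)** $\ell_q(-F)=-\ell_q(F)$ and $\ell_q(F)\le\ell(F)$.

We recall why (M3) holds (compare [V1, Propositions 2.7 and 5.1]). Define $\ell^-$ like $\ell$, using the class of a point instead of $[M]$. Poincaré duality gives $\ell(-F)=-\ell^-(F)$. The sublevel sets of $F(q,\cdot)$ are products with $M$, so $\ell$ and $\ell^-$ agree on this function. This gives the equality. A cycle in the fibre over $q$ is also a cycle in $E$, so $\ell^-(F)\le \ell_q(F)$. Applying this to $-F$ gives the inequality.

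### Generating functions

For $\varphi\in G$, the points
$$(q,p)=\Big(\frac{z+\varphi(z)}2,\ i\big(z-\varphi(z)\big)\Big),\qquad z\in\mathbb C^n, \tag{1}$$
together with the zero covector at $\infty$, form a Lagrangian sphere $\Gamma_\varphi\subset T^*M$.

By [Si], it has a generating function $S:E\to\mathbb R$ that equals $Q(\xi)+\text{const}$ for large $|\xi|$. This means that $0$ is a regular value of $\partial_\xi S$ and that $(q,\xi)\mapsto(q,\partial_qS)$ maps $\{\partial_\xi S=0\}$ diffeomorphically onto $\Gamma_\varphi$. Normalize $S$ to vanish at its critical point over $\infty$. Viterbo's invariant is
$$c(\varphi)=\ell(S).$$
It does not depend on the choice of $S$ [V1, Th].

### Hamiltonians

For a compactly supported Hamiltonian $H:[0,1]\times\mathbb C^n\to\mathbb R$, write $c(H)$ for the invariant of the time-one map of $\dot z=i\nabla H_t(z)$. By the support of $H$ we mean the projection of its support to $\mathbb C^n$.

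The *spectrum* $\operatorname{Spec}(H)$ is the set of actions
$$\int_0^1H_t(z(t))\,dt-\int_z\lambda,\qquad \lambda=\tfrac12\sum_j(x_j\,dy_j-y_j\,dx_j),$$
of orbits with $z(0)=z(1)$. It is the set of critical values of $S$, so it has measure zero by Sard's theorem. We use two facts [V1, §4].

* **(H1)** $c(H)\in\operatorname{Spec}(H)$ and $c(H)\ge0$.
* **(H2)** $c(H)$ is continuous in $H$, and $H\le H'$ implies $c(H)\le c(H')$.

Both lemmas below rest on one observation: *a continuous function on an interval that takes values in a set of measure zero is constant.*

## 3. An unlinked summand cannot lower $c$

**Lemma 1.** *If the supports of $H$ and $H'$ are Hamiltonian unlinked, then $c(H+H')\ge c(H)$.*

*Proof.* Let $\psi\in G$ map the supports to opposite sides of a hyperplane. Every compact subset of an open half-space lies in an open round ball contained in that half-space. So there is an open round ball $D$, with centre $z_0$, that contains $\psi(\operatorname{supp}H')$ and misses $\psi(\operatorname{supp}H)$.

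Put $A(z)=\pi|z-z_0|^2$. Choose a smooth nonincreasing function $\chi\ge0$ such that $\chi\circ A$ is supported in $D$ and is at least $\max|H'|$ on $\psi(\operatorname{supp}H')$. Then $k=\chi\circ A\circ\psi$ satisfies $H'\ge-k$, and its support is disjoint from that of $H$.

For $s\in[0,1]$, each closed orbit of $H-sk$ is therefore a closed orbit of $H$ or of $-sk$, with the same action. Since $\psi$ preserves actions, the actions of $-sk$ are those of the radial Hamiltonian $-s\chi(A)$. They have the form
$$-s\big(\chi(A)-A\chi'(A)\big)\le0 .$$
By (H1), the continuous function $s\mapsto c(H-sk)$ takes values in $\operatorname{Spec}(H)\cup\{0\}$, so it is constant. By (H2),
$$c(H+H')\ge c(H-k)=c(H).\qquad\blacksquare$$

## 4. Comparison with the centre of the ball

**Lemma 2.** *Let $\varphi\in G$ be the identity outside $B(a)$, and let $S$ be a normalized generating function of $\varphi$. Then*
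$$c(\varphi)\le \frac a2+\ell_0(S)\qquad\text{and}\qquad c(\varphi^{-1})\le\frac a2-\ell_0(S).$$

*Proof.* Exchanging $z$ and $\varphi(z)$ in (1) fixes $q$ and changes the sign of $p$. Thus $-S$ is a normalized generating function of $\varphi^{-1}$. By (M3), it suffices to prove the first inequality.

**Step 1: a slope bound.** Write $a=\pi r^2$. The map $\varphi$ preserves $B(a)$. So for $|z|\le r$, the parallelogram law applied to (1) gives
$$|q|^2+\tfrac14|p|^2=\tfrac12\big(|z|^2+|\varphi(z)|^2\big)\le r^2 .$$
For $|z|>r$ we have $(q,p)=(z,0)$. With $w(s)=2\sqrt{\max(r^2-s^2,0)}$, it follows that
$$|p|\le w(|q|)\ \text{ on }\Gamma_\varphi,\qquad\text{and}\qquad\int_0^\infty w(s)\,ds=\frac a2. \tag{2}$$

Over the connected set $\{r<|q|\le\infty\}$, the Lagrangian $\Gamma_\varphi$ is the zero section. The corresponding part of $\{\partial_\xi S=0\}$ is thus a connected manifold of critical points of $S$. By the normalization,
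$$S(q,\xi)=0\quad\text{whenever }\ \partial_\xi S(q,\xi)=0\ \text{ and }\ r<|q|\le\infty. \tag{3}$$

If there are no fibre variables, then $c(\varphi)=\max S$ and $\ell_0(S)=S(0)$, and the lemma follows by integrating (2) along rays. In general, we add to $S$ a radial function that is slightly steeper than (2) allows, and then raise its tip.

**Step 2: a deformation.** Fix $\varepsilon>0$. The function $S-S(0,\cdot)$ has compact support in $E$, so there is $\delta\in(0,r/2)$ such that
$$S(q,\xi)\le S(0,\xi)+\varepsilon\qquad\text{for }|q|\le2\delta\text{ and all }\xi. \tag{4}$$
Choose a smooth function $u\ge 0$ on $[0,\infty)$, vanishing near $0$ and on $[2r,\infty)$, such that
$$u>w\ \text{ on }[\delta,2r),\qquad \int_0^\infty u(s)\,ds\le \frac a2+\varepsilon .$$
Put $g(q)=\int_{|q|}^\infty u(s)\,ds$. Let $h(q)$ be a smooth nonincreasing function of $|q|$ that equals $1$ for $|q|\le\delta$ and $0$ for $|q|\ge2\delta$. Both $g$ and $h$ are smooth on $M$. Define
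$$F_t=S+g+th,\qquad t\ge0 .$$

At a critical point $(q,\xi)$ of $F_t$ we have $\partial_\xi S=0$, and $(q,p)\in\Gamma_\varphi$ for $p=-\nabla g(q)-t\nabla h(q)$. There are three regions to consider.

* If $\delta\le|q|<2r$, then $\nabla g$ and $\nabla h$ are both nonpositive multiples of $q$. Hence $|p|\ge u(|q|)>w(|q|)$, contradicting (2). There are no critical points here.
* If $2r\le|q|\le\infty$, the critical value is $0$, by (3).
* If $|q|<\delta$, then $F_t=F_0+t$ nearby. The critical value is $t$ plus a critical value of $F_0$.

The value $\ell(F_t)$ is not $0$. Indeed, for any $q$ with $r<|q|<2r$, statements (M3), (M1) and (3) give
$$\ell(F_t)\ge\ell_q(F_t)=g(q)>0.$$
By (M1), the number $\ell(F_t)-t$ is therefore a critical value of $F_0$ for every $t\ge 0$. It is continuous in $t$ by (M2), so it is constant by Sard's theorem:
$$\ell(F_t)-t=\ell(F_0). \tag{5}$$

**Step 3: large $t$.** Take $t\ge\sup\big(S-S(0,\cdot)\big)$. Then, on all of $E$,
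$$F_t\le S(0,\cdot)+t+\frac a2+2\varepsilon .$$
To see this, recall that $g\le a/2+\varepsilon$. For $|q|\le2\delta$, use (4) and $h\le1$. For $|q|\ge2\delta$, use $h=0$ and the choice of $t$.

Since $S\le F_0$, statements (M2) and (5) now give
$$c(\varphi)=\ell(S)\le\ell(F_0)=\ell(F_t)-t\le\ell_0(S)+\frac a2+2\varepsilon .$$
Let $\varepsilon\to0$. $\blacksquare$

## 5. Proof of the theorem

Let $\psi\in G$ map $K_1$ and $K_2$ to opposite sides of a hyperplane, and fix $a'>a$. Choose open neighbourhoods $U_j\subset B(a')$ of $K_j$ that $\psi$ still maps to opposite sides.

Let $H_j$ be any Hamiltonian compactly supported in $U_j$, with time-one map $\varphi_j$. The inverse $\varphi_j^{-1}$ is generated by $\bar H_j(t,z)=-H_j(1-t,z)$, which has the same support. Since $U_1$ and $U_2$ are disjoint, $H_1+\bar H_2$ generates $\varphi=\varphi_1\varphi_2^{-1}$, and $H_2+\bar H_1$ generates $\varphi^{-1}$.

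Apply Lemma 1 twice, and then add the two inequalities of Lemma 2 for $B(a')$:
$$c(\varphi_1)+c(\varphi_2)\ \le\ c(\varphi)+c(\varphi^{-1})\ \le\ a'. \tag{6}$$
Taking suprema over $H_1$ and $H_2$ gives
$$c(K_1)+c(K_2)\le c(U_1)+c(U_2)\le a'.$$
Let $a'\to a$. $\blacksquare$

**Remark.** The version for other domains noted in [C] follows as well. For an open set $\Omega$, let $\gamma(\Omega)$ be the supremum of $c(\varphi)+c(\varphi^{-1})$ over time-one maps of Hamiltonians compactly supported in $\Omega$. If $K_1,K_2\subset\Omega$ are unlinked, choose $U_j\subset\Omega$. The first inequality of (6) then gives $c(K_1)+c(K_2)\le\gamma(\Omega)$. The same holds for compact $\Omega$, with $\gamma(\Omega)$ defined as the infimum over open neighbourhoods.
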